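\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\C{{\mathcal C}}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\type}{type}
\let\epsilon\varepsilon

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Numerical semigroups of given type]{The number of numerical semigroups of given Cohen--Macaulay type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backelin showed in 1990 that the number of symmetric numerical semigroups with odd Frobenius number $f$ has order of magnitude $2^{f/6}$. We prove an asymptotic formula for this number and extend it to every type. The number of numerical semigroups with Frobenius number $f$ and fixed type $t$ is $2^{f/6}$ times a quasi-polynomial in $f$ of period $6$, up to an exponentially small relative error. We also determine the asymptotic number of almost symmetric semigroups, both by Frobenius number and by genus.
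\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a numerical semigroup, that is, a submonoid of $\NN=\{0,1,2,\ldots\}$ with finite complement. We always assume $S\neq\NN$. The largest integer outside $S$ is the Frobenius number of $S$, and $g(S)=|\NN\setminus S|$ is its genus. An integer $x\notin S$ is a pseudo-Frobenius number if $x+y\in S$ for all nonzero $y\in S$. These integers form a set $\PF(S)$, whose cardinality is the type of $S$. It is the Cohen--Macaulay type of the semigroup ring $K[S]$ over a field $K$. In particular $K[S]$ is Gorenstein exactly when $S$ has type $1$, that is, when $S$ is symmetric \cite{Ku}.

Answering a question of Wilf, Backelin \cite{Ba} proved that the number of numerical semigroups with Frobenius number $f$ is asymptotic to $C\,2^{f/2}$, where $C$ depends on the parity of $f$. Let $N(f,t)$ be the number of those of type $t$. For odd $f$, Fr\"oberg, Gottlieb and H\"aggkvist \cite{FGH} had shown that $N(f,1)\geq 2^{\lfloor f/8\rfloor}$, and Backelin found positive constants $C_1,C_2$ with
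\begin{equation}
\label{backelin}
C_1\,2^{f/6}\leq N(f,1)\leq C_2\,2^{f/6}.
\end{equation}
For each fixed $t\geq 2$, Singhal \cite{Si} gave exponential lower bounds for $N(f,t)$. As far as we know, no asymptotic formula for $N(f,1)$ has been proved, and for $t\geq 2$ even the exponential growth rate has remained open.

Theorem~\ref{fixedtype} solves this problem for all $t$. Leave aside the case that $t=1$ and $f$ is even, in which $N(f,t)=0$. We show that on each residue class of $f$ modulo $6$ the quotient $N(f,t)/2^{f/6}$ is a polynomial in $f$ up to an exponentially small error. The degree of this polynomial is $\lfloor (t-1)/2\rfloor$ for odd $f$ and $\lfloor (t-2)/2\rfloor$ for even $f$. Thus the growth rate does not depend on the type, and (\ref{backelin}) becomes an asymptotic formula, see Corollary~\ref{irreducible}.

Our second subject is the class of almost symmetric semigroups, introduced by Barucci and Fr\"oberg \cite{BF}, whose semigroup rings are the almost Gorenstein ones. Branco, Ojeda and Rosales \cite{BOR} gave algorithms that list them, and Delgado, S\"uer and Ye\c{s}il \cite{DSY} tabulated their number. Those of type close to $f$ were counted by Garc\'{\i}a-S\'anchez and Ojeda \cite{GO}. We prove in Theorem~\ref{almost} that the number of almost symmetric semigroups with Frobenius number $f$ is asymptotic to $\alpha\,3^{f/6}$, where $\alpha$ depends on $f$ modulo $6$. The number of those of genus $g$ is asymptotic to $\beta\rho^g$, where $\rho=1.395\ldots$ satisfies $\rho^4=2\rho+1$. This is the analogue for almost symmetric semigroups of Zhai's theorem \cite{Zhai} on the Fibonacci growth of the number of all numerical semigroups. By Corollary~\ref{normal}, the type of a random almost symmetric semigroup is asymptotically normal with mean $f/9$.

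In Section~1 we encode a semigroup by a word in three letters. Unless the word has a nonzero letter early on, it splits into a core, which carries all additive relations, and a part that can be chosen freely. Decompositions of this kind were used by Backelin \cite{Ba} and Zhao \cite{Zhao}. The main work is to show that the remaining words are exponentially rare. For this we adapt the container algorithm of Kleitman and Winston \cite{KW}. When the type is bounded we combine it with a bound for maximal independent sets in graphs, as Balogh, Liu, Sharifzadeh and Treglown \cite{BLST} did for maximal sum-free sets. A different use of graphs in the enumeration of semigroups appears in the work of Li \cite{Li}.

\section{Numerical semigroups and their cores}

All intervals in this paper are intervals of integers. Let $S$ be a numerical semigroup with Frobenius number $f$. We set
\[
M=S\setminus\{0\}\quad\text{and}\quad T=\{x\in\ZZ : f-x\notin M\}.
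\]
Then $M\subset T\subset\NN$. Define $\kappa\colon\ZZ\to\{0,1,2\}$ by $\kappa(x)=2$ for $x\in M$, $\kappa(x)=1$ for $x\in T\setminus M$, and $\kappa(x)=0$ for $x\notin T$. This function satisfies
\begin{equation}
\label{symmetry}
\kappa(x)=0\ \text{ for } x<0,\qquad \kappa(0)=1,\qquad \kappa(x)+\kappa(f-x)=2\ \text{ for all } x.
\end{equation}
The integers $x$ with $x\notin S$ and $f-x\notin S$ are the $x\in(0,f)$ with $\kappa(x)=1$. The semigroup $S$ is called {\em almost symmetric} if all of them belong to $\PF(S)$.

By a {\em triple} we mean three positive integers, not necessarily distinct, with sum $f$. Its {\em pattern} is the list of the three values of $\kappa$ in nondecreasing order. We attach three numbers to $S$:
\begin{itemize}
\item $\mu(S)$ is the least positive $x$ with $\kappa(x)\neq 0$;
\item $j(S)$ is the number of $x\in(0,f/2)$ with $\kappa(x)=1$;
\item $\nu(S)$ is the number of $x$ with $\kappa(x)=1$ which occur in a triple of pattern $112$.
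\end{itemize}
Throughout, $i\in\{0,\ldots,5\}$ denotes the residue of $f$ modulo $6$. We put $e=1$ if $i$ is odd and $e=2$ if $i$ is even.

\begin{Lemma}
\label{dictionary}
\begin{enumerate}
\item[(a)] The map $S\mapsto\kappa$ is a bijection from the numerical semigroups with Frobenius number $f$ to the functions $\ZZ\to\{0,1,2\}$ which satisfy {\em(\ref{symmetry})} and have no triple of pattern $222$ or $122$.
\item[(b)] $S$ is almost symmetric if and only if $\nu(S)=0$. Moreover,
\[
\type S=e+2j(S)-\nu(S)\quad\text{and}\quad g(S)=\lfloor f/2\rfloor+1+j(S).
\]
\item[(c)] An integer $x$ lies outside $S$ if and only if $p-x\in S$ for some $p\in\PF(S)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $\kappa$ satisfy (\ref{symmetry}) and let $M=\kappa^{-1}(2)$. Then $M$ determines $\kappa$. It consists of positive integers, and $f$ is the largest integer outside $M$. Let $x,y\in M$ and $z=f-x-y$. We have $x+y\notin M$ if and only if $\kappa(z)\geq 1$. In this case $z\geq 0$, and $z\neq 0$ because $\kappa(x)+\kappa(y)\neq 2$. Hence $M$ is closed under addition if and only if the patterns $222$ and $122$ do not occur.

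(b) If $\kappa(x)=0$, then $f-x\in M$, and so $x\notin\PF(S)$. Clearly $f\in\PF(S)$. Let $x\in(0,f)$ with $\kappa(x)=1$, let $y\in M$, and put $z=f-x-y$. As before, $x+y\notin S$ if and only if $\kappa(z)\geq 1$, and then $z>0$. By (a) we must have $\kappa(z)=1$. So $x\notin\PF(S)$ if and only if $x$ occurs in a triple of pattern $112$. This proves the first assertion. It also gives the type, since $\kappa$ takes the value $1$ exactly $2j(S)+e-1$ times on $(0,f)$.

For $x\in(0,f/2)$ the pair $\{x,f-x\}$ has two elements outside $S$ if $\kappa(x)=1$, and one otherwise. The other elements of $\NN\setminus S$ are $f$ and, for even $f$, also $f/2$. This gives the genus.

(c) This is well known. If $x\notin S$, take the largest $y\in S$ with $x+y\notin S$; then $x+y\in\PF(S)$. The converse holds because $p\notin S$.
\end{proof}

A {\em core of order} $\ell\geq 0$ is a word $w=w_0w_1\cdots w_\ell$ in the letters $0,1,2$ with $w_0\neq 0$, such that the letters $w_a,w_b,w_c$ never form the pattern $222$ or $122$ when $a+b+c=\ell$. We write $\nu(w)$ for the number of indices $a$ with $w_a=1$ for which there are $b,c$ with $a+b+c=\ell$, $w_b=1$ and $w_c=2$. For any word $v$, let $j(v)$ be the number of letters $1$ in $v$. Note that $\nu(w)\leq j(w)$.

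The empty word is also regarded as a core. Let $\C_i$ consist of the empty core and of all cores whose order is congruent to $i$ modulo $3$. For $w\in\C_i$ we set
\[
c_i(w)=
\begin{cases}
-e/2-2\ell/3, & \text{if $w$ has order $\ell$},\\
-e/2+i/3-\lfloor i/3\rfloor, & \text{if $w$ is empty}.
\end{cases}
\]
We call $w\in\C_i$ {\em admissible for} $f$ if it is empty or has order less than $f/4$.

\begin{Proposition}
\label{decomposition}
The numerical semigroups $S$ with Frobenius number $f$ and $\mu(S)>f/4$ correspond bijectively to the pairs $(w,v)$, where $w\in\C_i$ is admissible for $f$ and $v$ is an arbitrary word of length $f/6+c_i(w)$ in the letters $0,1,2$. Under this bijection
\[
j(S)=j(w)+j(v)\quad\text{and}\quad\nu(S)=\nu(w).
\]
\end{Proposition}

\begin{proof}
A function satisfying (\ref{symmetry}) is given by an arbitrary choice of its values on $[1,(f-e)/2]$. Let $\mu$ be the least positive integer at which it does not vanish. If $\mu>f/3$, then every pattern contains a $0$. In this case $w$ is the empty core and $v$ is the word of values on $(f/3,f/2)$.

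Suppose that $f/4<\mu\leq f/3$, and put $\ell=f-3\mu$. The possible values of $\ell$ are the integers $0\leq\ell<f/4$ congruent to $f$ modulo $3$. A triple whose pattern contains no $0$ has the form $(\mu+a,\mu+b,\mu+c)$ with $a,b,c\geq 0$ and $a+b+c=\ell$. Its entries are at most $\mu+\ell=(f+2\ell)/3<f/2$. Let $w$ and $v$ be the words of values on $[\mu,\mu+\ell]$ and on $(\mu+\ell,f/2)$. The condition of Lemma~\ref{dictionary}(a) says precisely that $w$ is a core, and it places no restriction on $v$. In both cases $v$ has the stated length, and the formulas for $j$ and $\nu$ follow.
\end{proof}

We call $S$ {\em exceptional} if $\mu(S)\leq 3f/10$. Every semigroup not covered by Proposition~\ref{decomposition} is exceptional. The next observation shows that a bound for the number of exceptional semigroups also bounds the number of cores.

\begin{Corollary}
\label{cores}
For $\ell\geq 1$ there is an injection, preserving $j$ and $\nu$, from the cores of order $\ell$ to the exceptional semigroups with Frobenius number $4\ell+3$.
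\end{Corollary}

\begin{proof}
A core of order $\ell$ is admissible for $f=4\ell+3$, and the word $v$ is then empty. The corresponding semigroup has $\mu(S)=\ell+1\leq 3f/10$.
\end{proof}

We estimate exceptional semigroups in two ways, according to whether they have many or few small elements. The first way uses the following lemma.

\begin{Lemma}
\label{containers}
Let $\epsilon>0$. There exist an integer $s\geq 1$ and, for every $f$, a list of $O_\epsilon(2^{\epsilon f})$ systems $(I,U,z)$ with $I\subset U\subset\NN$,
\[
U\setminus I\subset(z,f]\quad\text{and}\quad |U\setminus I|\leq z+\epsilon f,
\]
with the following property. Let $\Lambda$ be a submonoid of $\NN$ which contains $(f,\infty)$ and at least $s$ elements of $[1,f]$. Then for some system in the list we have $I\subset\Lambda\subset U$, and $z$ is one of the $s$ smallest positive elements of $\Lambda$.
\end{Lemma}

\begin{proof}
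Choose an integer $k\geq 2$ with $1/k\leq\epsilon$ and $(3k)^{1/k}<2^\epsilon$, and let $s=k^2$. Let $z_1<\cdots<z_s$ be the smallest positive elements of $\Lambda$. Start with $I=\{0,z_1,\ldots,z_s\}\cup(f,\infty)$. As long as there is an $x\in\Lambda\cap[1,f]$ for which at least $k$ of the numbers $x+z_1,\ldots,x+z_s$ lie outside $I$, select such an $x$ and add these numbers to $I$. Each step adds at least $k$ elements of $[1,f]$. So the set $X$ of selected elements has cardinality at most $f/k$, and the final set $I$ is contained in $\Lambda$.

Let $U$ be the union of $I$ with the set of all $x\in(z_s,f]$ for which fewer than $k$ of the numbers $x+z_1,\ldots,x+z_s$ lie outside $I$. Since the process has stopped, $\Lambda\subset U$, and for every $x\in U\cap[1,f]$ fewer than $k$ of these numbers lie outside $I$. By averaging there is a $z\in\{z_1,\ldots,z_s\}$ such that
\[
B=\{x\in U\cap[1,f] : x+z\notin I\}
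\]
has at most $kf/s\leq\epsilon f$ elements.

Let $x<x'$ be consecutive elements of $U\setminus I$ within one residue class modulo $z$. Let $y$ be the first of the numbers $x+z,x+2z,\ldots$ outside $I$. Then $y\leq x'$, and $y-z$ is either $x$ or an element of $I$. Hence $y-z$ is an element of $B$ which lies in $[x,x')$ and in the same residue class. Different pairs $x,x'$ give different elements of $B$. Therefore $|U\setminus I|\leq z+|B|\leq z+\epsilon f$.

The sets $I$ and $U$ are determined by $z_1,\ldots,z_s$ and $X$. So the number of systems that arise is at most
\[
sf^s\sum_{h\leq f/k}\binom{f}{h}\leq sf^s(3k)^{f/k}=O_\epsilon(2^{\epsilon f}).\qedhere
\]
\end{proof}

For the rest of the paper we fix $\eta=10^{-4}$, $\epsilon=\eta/30$, and the integer $s$ given by Lemma~\ref{containers}. A positive integer is called {\em small} if it is at most $(1/3-\eta)f$.

\begin{Lemma}
\label{sparse}
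Let $n$ be fixed and let $0<y\leq 1$. Consider the exceptional semigroups $S$ with Frobenius number $f$ for which $\kappa$ is nonzero on at most $n$ small integers. The sum of $y^{j(S)}$ over these semigroups is $O_n\big((2+y)^{f/6}2^{-f/500}\big)$, uniformly in $y$.
\end{Lemma}

\begin{proof}
Give the letters $0,1,2$ the weights $1,y,1$. There are $O_n(f^n)$ choices for the values of $\kappa$ on the small integers. Fix one. It determines $\mu=\mu(S)\leq 3f/10$. The letters on $((1/3-\eta)f,f/3]$ have total weight at most $3^{\eta f+1}$. We claim that $(f/3,f/2)$ contains at least $f/60-1$ disjoint pairs $x<x'$, on each of which one of the values $(2,2)$ and $(2,0)$ is impossible for $(\kappa(x),\kappa(x'))$.

Suppose that $\mu>f/12$. We use the pairs with $x+x'=f-\mu$. The integers $x$ for which both $x$ and $f-\mu-x$ lie in $(f/3,f/2)$ fill an open interval of length $\min\{\mu,f/3-\mu\}\geq f/30$. So there are enough pairs. The value $(2,2)$ is excluded by Lemma~\ref{dictionary}(a), applied to the triple $(\mu,x,x')$.

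Suppose that $\mu\leq f/12$. There are at least $f/12-1$ pairs with $x'=x+\mu$. They are the edges of a disjoint union of paths, so at least half of them can be chosen pairwise disjoint. The value $(2,0)$ is excluded by the triple $(\mu,x,f-x')$. This proves the claim.

Each of these pairs has total weight at most $(2+y)^2-1\leq\frac89(2+y)^2$. Hence the sum in question is
\[
O_n\big(f^n\,3^{\eta f}\,(2+y)^{f/6}\,(8/9)^{f/60}\big).
\]
The lemma follows because $3^\eta(8/9)^{1/60}<2^{-1/500}$.
\end{proof}

\section{Classes of numerical semigroups}

\subsection{Semigroups of given type}

A semigroup of type $1$ has odd Frobenius number. Thus we may assume $t\geq e$ in the study of $N(f,t)$. We put $\delta=\epsilon/2$.

\begin{Theorem}
\label{fixedtype}
Let $i\in\{0,\ldots,5\}$, $t\geq e$ and $d=\lfloor(t-e)/2\rfloor$.
\begin{enumerate}
\item[(a)] There is a real polynomial $P_{t,i}$ of degree $d$ with positive leading coefficient such that
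\[
N(f,t)=2^{f/6}\big(P_{t,i}(f)+O_t(2^{-\delta f})\big)\quad\text{for } f\equiv i \pmod 6.
\]
\item[(b)] If $t\equiv i\pmod 2$, then the leading coefficient is $\gamma_i/(12^d\,d!)$, where
\[
\gamma_i=\sum_{w\in\C_i,\ j(w)=0}2^{c_i(w)}<\infty.
\]
\end{enumerate}
\end{Theorem}

The proof depends on a bound for the number of exceptional semigroups of bounded type. We derive it from the following result of Balogh, Liu, Sharifzadeh and Treglown \cite{BLST}. The case $k=0$ is due to Hujter and Tuza \cite{HT}.

\begin{Lemma}
\label{independent}
Let $G$ be a triangle-free graph on $n$ vertices which contains $k$ vertex-disjoint paths on three vertices. Then $G$ has at most $2^{n/2-k/25}$ maximal independent sets.
\end{Lemma}

Let $\Pi$ be a set of at most $t$ positive integers, and let $I\subset U\subset\NN$ with $U\setminus I$ finite. We define a graph $G(\Pi,I,U)$ as follows. Its vertices are the $x\in U\setminus I$ such that $p-x\notin I$ for all $p\in\Pi$. Two distinct vertices are adjacent if their sum belongs to $\Pi$.

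\begin{Lemma}
\label{graph}
Suppose that $G=G(\Pi,I,U)$ contains $k$ vertex-disjoint paths on three vertices. Then the number of numerical semigroups $S$ with $\PF(S)=\Pi$ and $I\subset S\subset U$ is $O_t(2^{|U\setminus I|/2-k/25})$.
\end{Lemma}

\begin{proof}
Since $\Pi\cap S=\emptyset$, the set $S\setminus I$ consists of vertices of $G$ and is independent. Let $x\notin S$ be a vertex. By Lemma~\ref{dictionary}(c) we have $p-x\in S$ for some $p\in\Pi$, and $p-x\notin I$ because $x$ is a vertex. Thus $x$ has a neighbor in $S\setminus I$. So $S\setminus I$ is a maximal independent set of $G$.

A vertex of a triangle has the form $(p+p'-p'')/2$ with $p,p',p''\in\Pi$. Hence the set $Y$ of vertices lying on triangles has at most $t^3$ elements. Fix $Z=S\cap Y$, for which there are at most $2^{t^3}$ choices. Delete from $G$ the set $Y$ and all neighbors of $Z$. All degrees are at most $t$, so we delete at most $t^3(t+1)$ vertices and destroy at most that many of the paths. The remaining graph is triangle-free, and $S\setminus(I\cup Z)$ is a maximal independent set in it. Now apply Lemma~\ref{independent}.
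\end{proof}

\begin{Proposition}
\label{boundedtype}
The number of exceptional semigroups with Frobenius number $f$ and type at most $t$ is $O_t(2^{(1/6-\epsilon)f})$.
\end{Proposition}

\begin{proof}
There are $O_t(f^t)$ choices for $\Pi=\PF(S)\subset[1,f]$, and we fix one. In each case below we obtain an exponent strictly less than $1/6-\epsilon$, so factors polynomial in $f$ may be ignored.

Suppose first that $S$ has at least $s$ small elements. Lemma~\ref{containers} with $\Lambda=S$ provides a system $(I,U,z)$ in which $z$ is small. By Lemma~\ref{graph} with $k=0$, the number of these semigroups is
\[
O_t\big(2^{\epsilon f}\,2^{(1/3-\eta+\epsilon)f/2}\big)=O_t\big(2^{(1/6-13\epsilon)f}\big).
\]

From now on let $S$ have fewer than $s$ small elements. Fix the set $S_0$ formed by these elements and $0$, for which there are $O(f^s)$ choices. Two cases remain.

(1) Some $p\in\Pi$ satisfies $4f/5\leq p<f$. Let $J=((1/3-\eta)f,(2/3+\eta)f)$. By Lemma~\ref{dictionary}(c), the sets $S_0$ and $\Pi$ determine which integers $x\geq(2/3+\eta)f$ belong to $S$. Hence they determine $I=S\setminus J$. Put $U=I\cup J$. If $x\in J$ and $p'\in\Pi$, then $p'-x<(2/3+\eta)f$, so that $p'-x\in I$ implies $p'-x\in S_0$. Therefore all but at most $st$ elements of $J$ are vertices of $G(\Pi,I,U)$.

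For $x\in(f/3,7f/15)$ with $2x\neq p$, the numbers $f-x$, $x$ and $p-x$ are three distinct elements of $J$. They form a path whenever all of them are vertices. An integer belongs to at most three of these sets, so each set meets at most six others. It follows that the graph contains $2f/105-O_t(1)$ vertex-disjoint paths on three vertices. By Lemma~\ref{graph} the number of semigroups is
\[
O_t\big(2^{(1/6+\eta-2/2625)f}\big),
\]
and $2/2625-\eta>\epsilon$.

(2) Every $p\in\Pi\setminus\{f\}$ is less than $4f/5$. Let $x\in(0,f/2)$ with $\kappa(x)=1$. Since $f-x\notin S$, there is a $p\in\Pi$ with $p-f+x\in S$. Here $p\neq f$, because $x\notin S$. Thus $p-f+x<3f/10$, and so $p-f+x\in S_0$. This shows that $j(S)\leq st$. In particular $\kappa$ is nonzero on at most $s+st$ small integers. We apply Lemma~\ref{sparse} with $y=1/f$. Each of our semigroups has weight at least $f^{-st}$, and $(2+1/f)^{f/6}=O(2^{f/6})$. So their number is $O_t(f^{st}\,2^{(1/6-1/500)f})$.
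\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixedtype}]
Let $\C_{i,t}$ be the set of $w\in\C_i$ for which
\[
h(w)=\tfrac12\big(t-e-2j(w)+\nu(w)\big)
\]
is a nonnegative integer. Since $\nu(w)\leq j(w)$, we have $h(w)\leq d$ for these cores. By Lemma~\ref{dictionary}(b), the semigroup given by a pair $(w,v)$ has type $t$ if and only if $w\in\C_{i,t}$ and $j(v)=h(w)$. Consider the polynomials
\[
P_w(X)=2^{c_i(w)-h(w)}\binom{X/6+c_i(w)}{h(w)}.
\]
Propositions~\ref{decomposition} and~\ref{boundedtype} yield
\begin{equation}
\label{sum}
2^{-f/6}N(f,t)=\sum_{w}P_w(f)+O_t(2^{-\epsilon f}),
\end{equation}
where $w$ runs over the cores in $\C_{i,t}$ that are admissible for $f$.

The injection of Corollary~\ref{cores} sends a core of order $\ell\geq 1$ in $\C_{i,t}$ to a semigroup of type $1+2j(w)-\nu(w)\leq t$. By Proposition~\ref{boundedtype} there are $O_t(2^{(2/3-4\epsilon)\ell})$ such cores. For each of them the coefficients of $P_w$ are $O_t(\ell^d2^{-2\ell/3})$. Hence the series
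\[
P_{t,i}=\sum_{w\in\C_{i,t}}P_w
\]
converges absolutely in each coefficient, and defines a polynomial of degree at most $d$. If $\ell\geq f/4$, then $P_w(f)=O_t(\ell^d2^{-2\ell/3})$ as well. So the cores missing from (\ref{sum}) contribute
\[
O_t\Big(\sum_{\ell\geq f/4}\ell^d2^{-4\epsilon\ell}\Big)=O_t(2^{-\delta f})
\]
to $P_{t,i}(f)$. This proves the asymptotic formula.

The coefficient of $X^d$ in $P_{t,i}$ is the sum of $2^{c_i(w)}/(12^dd!)$ over the $w\in\C_i$ with $2j(w)-\nu(w)=t-e-2d$. If $t\equiv i\pmod 2$, then $t-e-2d=0$, and the condition means that $j(w)=0$. The empty core satisfies it. This gives (b) and shows that $\gamma_i>0$. Otherwise $t-e-2d=1$. The cores $12$, $102$ and $1002$ have $j=\nu=1$, and one of them lies in $\C_i$. So the coefficient is positive in this case too.
\end{proof}

A numerical semigroup is {\em irreducible} if it is symmetric or pseudo-symmetric. In our notation this means that $j(S)=0$.

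\begin{Corollary}
\label{irreducible}
\begin{enumerate}
\item[(a)] The number of irreducible numerical semigroups with Frobenius number $f\equiv i\pmod 6$ is $\gamma_i\,2^{f/6}(1+O(2^{-\delta f}))$.
\item[(b)] Fix $t$, and let $f\equiv t\pmod 2$. Among the numerical semigroups with Frobenius number $f$ and type $t$, the proportion of almost symmetric ones is $1-O_t(1/f)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
An irreducible semigroup has type $e$. Conversely, let $S$ have type $e$ and $\mu(S)>f/4$. Then $2j(S)=\nu(S)\leq j(S)$ by Proposition~\ref{decomposition}, so $S$ is irreducible. Thus (a) follows from Theorem~\ref{fixedtype} with $t=e$ and Proposition~\ref{boundedtype}. In (b), the cores with $j(w)=0$ give almost symmetric semigroups, and the other cores contribute to $P_{t,i}$ only terms of degree less than $d$.
\end{proof}

\subsection{Almost symmetric semigroups}

We now remove the restriction on the type. Let $A(f)$ be the number of almost symmetric semigroups with Frobenius number $f$, and let $a_g$ be the number of those of genus $g$.

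\begin{Theorem}
\label{almost}
\begin{enumerate}
\item[(a)] For $f\equiv i\pmod 6$ we have
\[
A(f)=\alpha_i\,3^{f/6}\big(1+O(2^{-\delta f})\big),\quad\text{where}\quad \alpha_i=\sum_{w\in\C_i,\ \nu(w)=0}3^{c_i(w)}<\infty.
\]
\item[(b)] Let $\rho$ be the positive root of $\rho^4=2\rho+1$. There are constants $\beta>0$ and $0<\rho_1<\rho$ such that $a_g=\beta\rho^g+O(\rho_1^g)$.
\end{enumerate}
\end{Theorem}

The following weighted estimate takes the place of Proposition~\ref{boundedtype}.

\begin{Proposition}
\label{weighted}
Let $0<y\leq 1$. The sum of $y^{j(S)}$ over the exceptional almost symmetric semigroups with Frobenius number $f$ is $O\big((2+y)^{f/6}2^{-\epsilon f}\big)$, uniformly in $y$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{sparse} we may assume that $T$ has at least $s$ small elements. The set $T$ is closed under addition. Indeed, if $x,x'\in T$ are positive and $x+x'\notin T$, then $(x,x',f-x-x')$ is a triple of pattern $112$, $122$ or $222$, which Lemma~\ref{dictionary} excludes. Hence Lemma~\ref{containers} applies to $\Lambda=T$. Fix one of the resulting systems $(I,U,z)$, and note that $z$ is small. Put $E=U\setminus I$.

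Let $x\in(0,f/2)$. The value $\kappa(x)$ is $0$, $1$ or $2$ according as $T$ contains only $f-x$, both of $x$ and $f-x$, or only $x$. The system decides membership in $T$ for every integer outside $E$. We again give the letters the weights $1,y,1$. The total weight of the possible values of $\kappa(x)$ is then at most $2+y$, $1+y$ or $1$, according as two, one or none of $x,f-x$ lie in $E$. If $x\leq z$, then $x\notin E$, and $\kappa(x)=0$ unless $x$ is one of the at most $s$ elements of $I\cap[1,z]$.

Let $a$ and $b$ be the numbers of $x\in(z,f/2)$ for which two, respectively exactly one, of $x,f-x$ lie in $E$. The semigroups belonging to our system have total weight at most $2^s(2+y)^a(1+y)^b$, and
\[
2a+b\leq|E|\leq z+\epsilon f,\qquad a+b\leq f/2-z.
\]
Let $\lambda=\log 2/\log 3$. Then $1/2<\lambda<1$ and $2-3\lambda>1/10$. The inequality $1+y\leq(2+y)^\lambda$ holds at $y=0$ and $y=1$, and hence in between by concavity. Furthermore,
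\begin{align*}
a+\lambda b&=(1-\lambda)(2a+b)+(2\lambda-1)(a+b)\\
&\leq f/6-(2-3\lambda)(f/3-z)+\epsilon f\\
&\leq f/6-\eta f/10+\epsilon f=f/6-2\epsilon f.
\end{align*}
So each system accounts for weight $O\big((2+y)^{f/6}2^{-2\epsilon f}\big)$. There are $O(2^{\epsilon f})$ systems, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{almost}]
(a) By Proposition~\ref{decomposition} and Proposition~\ref{weighted} with $y=1$,
\[
3^{-f/6}A(f)=\sum_w3^{c_i(w)}+O(2^{-\epsilon f}),
\]
where $w$ runs over the cores with $\nu(w)=0$ that are admissible for $f$. By Corollary~\ref{cores} and Proposition~\ref{weighted} there are $O(3^{2\ell/3}2^{-4\epsilon\ell})$ cores of order $\ell$ with $\nu(w)=0$. Hence the series for $\alpha_i$ converges, and its terms with $\ell\geq f/4$ have sum $O(2^{-\epsilon f})$.

(b) We determine the generating function $\sum_{g\geq 1}a_gq^g$. Put $\varphi(q)=q^3(2+q)$ and $q_0=1/\rho$, so that $\varphi(q_0)=1$. Choose $q_1$ with $q_0<q_1<1$ and $\varphi(q_1)^{1/6}<2^\epsilon$. By Lemma~\ref{dictionary}(b) and Proposition~\ref{weighted} with $y=q_1$, the sum of $q_1^{g(S)}$ over all exceptional almost symmetric semigroups is at most a constant times
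\begin{equation}
\label{converges}
\sum_{f\geq 1}q_1^{f/2}(2+q_1)^{f/6}2^{-\epsilon f}=\sum_{f\geq 1}\varphi(q_1)^{f/6}2^{-\epsilon f}<\infty.
\end{equation}
Let $R(q)$ be the sum of $q^{g(S)}$ over the almost symmetric semigroups with $\mu(S)\leq f/4$. Let
\[
W(q)=\sum_wq^{2\ell+2+j(w)},
\]
where $w$ runs over the nonempty cores with $\nu(w)=0$ and $\ell$ is the order of $w$. The exponent is the genus of the semigroup attached to $w$ in Corollary~\ref{cores}. So (\ref{converges}) shows that $R$ and $W$ are holomorphic for $|q|<q_1$.

Fix a core $w$ with $\nu(w)=0$ and an $f$ for which it is admissible. If $r$ is the length of $v$, the pairs $(w,v)$ contribute $q^{\lfloor f/2\rfloor+1+j(w)}(2+q)^r$. Replacing $f$ by $f+6$ multiplies this by $\varphi(q)$. A core of order $\ell$ is admissible exactly for $f=4\ell+3+6k$ and $f=4\ell+6+6k$ with $k\geq 0$, and in both cases $r=k$. The empty core is admissible for all $f$, and for $f=1,\ldots,6$ its contributions add up to $q+2q^2+3q^3+2q^4$. Therefore
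\[
\sum_{g\geq 1}a_gq^g=\frac{q+2q^2+3q^3+2q^4+(1+q^2)W(q)}{1-2q^3-q^4}+R(q).
\]
If $|q|\leq q_0$ and $2q^3+q^4=1$, then $q^3=q_0^3$ and $q^4=q_0^4$, so $q=q_0$. This zero of the denominator is simple, and the numerator is positive there. Thus on some disc of radius greater than $q_0$ the only singularity of the generating function is a simple pole at $q_0$, with negative residue. Subtracting the principal part and applying Cauchy's estimate gives (b).
\end{proof}

The decomposition into a core and a free word also describes the type of a typical almost symmetric semigroup.

\begin{Corollary}
\label{normal}
Let $S$ be chosen uniformly among the almost symmetric semigroups with Frobenius number $f$. As $f\to\infty$, the distribution of
\[
\frac{\type S-f/9}{\sqrt{4f/27}}
\]
converges to the standard normal distribution.
\end{Corollary}

\begin{proof}
We may fix the residue $i$. By Theorem~\ref{almost}(a), the probability that $S$ has a given core $w\in\C_i$ with $\nu(w)=0$ tends to $3^{c_i(w)}/\alpha_i$, and these limits add up to $1$. So it suffices to prove the assertion conditionally on $w$. Then $\type S=e+2j(w)+2j(v)$, where $j(v)$ is binomially distributed with parameters $f/6+c_i(w)$ and $1/3$. The central limit theorem completes the proof.
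\end{proof}

We have not tried to optimize $\delta$, and we know no closed form for the constants $\gamma_i$, $\alpha_i$ and $\beta$. Every word in the letters $0,1$ that begins with $1$ is a core with $\nu=0$. Hence the series for $\alpha_i$ converges no faster than $\sum_\ell(8/9)^{\ell/3}$. It would be interesting to determine the true size of the error terms in Theorems~\ref{fixedtype} and~\ref{almost}.

\begin{thebibliography}{99}

\bibitem{Ba} J.~Backelin, On the number of semigroups of natural numbers, Math. Scand. {\bf 66} (1990), 197--215.

\bibitem{BLST} J.~Balogh, H.~Liu, M.~Sharifzadeh and A.~Treglown, Sharp bound on the number of maximal sum-free subsets of integers, J. Eur. Math. Soc. {\bf 20} (2018), 1885--1911.

\bibitem{BF} V.~Barucci and R.~Fr\"oberg, One-dimensional almost Gorenstein rings, J. Algebra {\bf 188} (1997), 418--442.

\bibitem{BOR} M.~B.~Branco, I.~Ojeda and J.~C.~Rosales, Almost symmetric numerical semigroups with given Frobenius number and type, arXiv:1806.11097.

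\bibitem{DSY} M.~Delgado, M.~S\"uer and M.~Ye\c{s}il, A symmetrization for almost symmetric numerical semigroups, arXiv:2611.14268.

\bibitem{FGH} R.~Fr\"oberg, C.~Gottlieb and R.~H\"aggkvist, On numerical semigroups, Semigroup Forum {\bf 35} (1987), 63--83.

\bibitem{GO} P.~A.~Garc\'{\i}a-S\'anchez and I.~Ojeda, Almost symmetric numerical semigroups with high type, arXiv:1904.02987.

\bibitem{HT} M.~Hujter and Z.~Tuza, The number of maximal independent sets in triangle-free graphs, SIAM J. Discrete Math. {\bf 6} (1993), 284--288.

\bibitem{KW} D.~J.~Kleitman and K.~J.~Winston, On the number of graphs without $4$-cycles, Discrete Math. {\bf 41} (1982), 167--172.

\bibitem{Ku} E.~Kunz, The value-semigroup of a one-dimensional Gorenstein ring, Proc. Amer. Math. Soc. {\bf 25} (1970), 748--751.

\bibitem{Li} S.~Li, Counting numerical semigroups by Frobenius number, multiplicity, and depth, arXiv:2208.14587.

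\bibitem{Si} D.~Singhal, Numerical semigroups of small and large type, arXiv:2008.08110.

\bibitem{Zhai} A.~Zhai, Fibonacci-like growth of numerical semigroups of a given genus, Semigroup Forum {\bf 86} (2013), 634--662.

\bibitem{Zhao} Y.~Zhao, Constructing numerical semigroups of a given genus, Semigroup Forum {\bf 80} (2010), 242--254.

\end{thebibliography}

\end{document}
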